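\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\hR{\mathbb{R}}
\def\e{\varepsilon}
\def\si{\sigma}
\def\ind{\mathbf{1}}
\def\og{\overline{g}}
\def\ug{\underline{g}}
\def\dfnn{\stackrel{\triangle}{=}}
\def\esssup{\mathop{\rm esssup}}
\def\qed{\hfill\rule{.25cm}{.25cm}\medskip}

\begin{document}

\title{\bf On Quadratic $g$-Submartingales and the Doob-Meyer Decomposition without Domination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

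\centerline{\bf Abstract}
\bigskip

Ma and Yao proved a Doob-Meyer decomposition for bounded, right-continuous $g$-submartingales, when $g$ is a differentiable generator of quadratic growth. We show that upper semicontinuity and a one-sided, local quadratic bound on $g$ are enough, and that the process need be neither bounded nor right-continuous. We also dispense with the generator. In a Brownian filtration, the decomposition holds for every monotone, translation invariant nonlinear expectation that is consistent along stopping times and charges every event of positive probability. No domination, growth, convexity or continuity is assumed. If the expectation is strictly monotone or convex, then it is represented by a BSDE, whose generator is unique and is automatically continuous and locally of quadratic growth. This answers the representation problem of Coquet, Hu, M\'emin and Peng in the translation invariant case. Consistency along deterministic times suffices if the expectation is continuous from above or from below, and does not suffice in general.

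\bigskip
\noindent{\bf Keywords:} Quadratic $g$-evaluations, nonlinear expectations, Doob-Meyer decomposition, representation theorem, entropic bounds, decomposable sets.

\section{Introduction}

This paper concerns the Doob-Meyer decomposition of nonlinear submartingales. For the $g$-evaluation defined by a backward stochastic differential equation (BSDE) with a Lipschitz generator, the decomposition is due to Peng \cite{Peng99}, and Bouchard, Possama\"i and Tan \cite{BPT} later removed the right-continuity of the paths. Ma and Yao \cite[Theorem 5.2]{MY} reached generators of quadratic growth, for bounded right-continuous processes and under the bounds on $g$, $\partial_zg$ and $\partial_yg$ required by the well-posedness theory of Kobylanski \cite{Ko}. Related results for bounded processes are in Morlais \cite{Mo} and, with jumps, in Kazi-Tani, Possama\"i and Zhou \cite{KPZ}.

A principal motivation for these results is the question of Coquet, Hu, M\'emin and Peng \cite{CHMP} (see also \cite{Peng10}), whether every sufficiently regular filtration-consistent nonlinear expectation $\cE$ comes from a BSDE. They obtained a Doob-Meyer decomposition, and from it a generator, when $\cE$ is strictly monotone, translation invariant and {\it dominated}: $\cE[\xi]-\cE[\eta]$ is at most the $g$-expectation of $\xi-\eta$, with $g$ a multiple of $|z|$. Zheng and Li \cite{ZL} replaced this $g$ by a modulus of continuity. In the quadratic case, Hu, Ma, Peng and Yao \cite{HMPY} use three domination conditions, and Zheng \cite{Zh} uses either a local domination or absolute continuity and convergence conditions. Both representation theorems assume independent increments and produce deterministic generators. For convex $\cE$ one can argue by duality, starting from Delbaen, Peng and Rosazza Gianin \cite{DPR}. In this way Ferrari, Laeven, Rosazza Gianin and Zullino \cite{FLRZ} recently obtained random convex generators, assuming an entropic bound. For the convex expectations attached to a deterministic function $g(z)$, Delbaen, Hu and Bao \cite{DHB} showed that strict monotonicity is equivalent to quadratic growth.

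Our purpose is to remove these structural assumptions. First, Theorem \ref{DMg} extends the theorem of Ma and Yao to all upper semicontinuous generators with a local quadratic upper bound. The BSDE may be ill-posed, and the process may be unbounded and irregular. The quadratic rate cannot be improved. Second, Theorem \ref{DME} gives the decomposition for every monotone, translation invariant expectation that is consistent along stopping times and has the same null events as the underlying probability. The two are linked by Theorem \ref{rep}, which shows that {\it every such expectation is locally quadratic}, and that it has a unique continuous generator if it is strictly monotone or convex. We do keep translation invariance in this second part, and we do not obtain the moduli of continuity of $g$ that a domination condition provides. Section 5 contains examples showing what fails when an axiom is dropped.

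The key step is Theorem \ref{ent}: the axioms alone place $\cE$, locally and up to an arbitrarily small constant, between two entropic expectations. The largest gap in this inequality then compensates all $\cE$-martingales at once, and so they are continuous It\^o processes. We read the generator off the set of their coefficients, by the theorem of Hiai and Umegaki \cite{HU} on decomposable sets. The exponential transformation comes from \cite{Ko,MY}, and the use of entropic inequalities to recognize quadratic semimartingales from Barrieu and El Karoui \cite{BEK}. Our estimate for the convergence of martingale parts is a probabilistic form of the truncation argument of Boccardo and Murat \cite{BM}.

Section 2 fixes the notation and lists the classical facts that we use. Section 3 introduces the axioms and proves the entropic bounds. Section 4 treats $\cE$-martingales and the representation theorem. The two decomposition theorems, their consequences and the counterexamples are in Section 5.

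\section{Preliminaries}

Let $T>0$, let $B$ be a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\cF,P)$, and let $\{\cF_t\}_{t\in[0,T]}$ be its augmented filtration. Thus $\cF_0$ is trivial, $\cF_{t-}=\cF_t$, and every local martingale is a constant plus a stochastic integral against $B$. On $[0,T]\times\Omega$, the terms ``a.e.'' and ``in measure'' refer to $\mu\dfnn dt\times dP$. We write
\begin{itemize}
\item $\cM_{0,T}$ for the set of stopping times with values in $[0,T]$;
\item $\cH_{loc}$ for the set of predictable $\hR^d$-valued $Z$ with $\int_0^T|Z_t|^2dt<\infty$ a.s.;
\item $\cH^2$ for the set of $Z\in\cH_{loc}$ with $E\int_0^T|Z_t|^2dt<\infty$.
\end{itemize}
The $n$-th {\it dyadic grid} consists of the times $t_i=iT2^{-n}$. An {\it increasing} process has nondecreasing paths, which need not be right-continuous. We put $X^\rho_t\dfnn X_{t\wedge\rho}$, $X_{0-}\dfnn X_0$ and $X_{T+}\dfnn X_T$. For $p>0$, a {\it $p$-horizon} is a $\rho\in\cM_{0,T}$ with $P(\rho<T)\le p$. The infimum of a sequence of $p_k$-horizons is a $\sum_kp_k$-horizon.

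\bigskip
\noindent{\bf BSDEs with Locally Quadratic Generators}
\medskip

A {\it generator} is a real function $g(t,\omega,y,z)$ on $[0,T]\times\Omega\times\hR\times\hR^d$, measurable for the product of the progressive and Borel $\si$-fields. Let $\si\le\tau$ be in $\cM_{0,T}$. A {\it subsolution} on $[\si,\tau]$ is a pair $(y,z)$, with $y$ continuous and adapted and $z\in\cH_{loc}$, such that on this interval
\[
dy_t=-f_t\,dt+z_t\,dB_t,\qquad f_t\le g(t,y_t,z_t),
\]
for a progressive process $f$ with integrable paths. If equality holds on $[0,T]$ and $y_T=\xi$, we say that $y$ solves BSDE$(\xi,g)$. We shall use two conditions.
\begin{itemize}
\item[{\bf(G1)}] For a.e. $(t,\omega)$, the function $g(t,\omega,\cdot,\cdot)$ is upper semicontinuous.
\item[{\bf(G2)}] For all $K,p>0$ there are a $p$-horizon $\rho$, a constant $\lambda>0$ and a predictable $\alpha\ge0$ with $\int_0^T\alpha_tdt$ bounded, such that a.e. on $[0,\rho]$,
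\[
g(t,y,z)\le\alpha_t+\lambda|z|^2,\qquad |y|\le K,\ z\in\hR^d.
\]
\end{itemize}
The mirror image of $g$ is $g^-(t,y,z)\dfnn-g(t,-y,-z)$.

\bigskip
\noindent{\bf Classical Submartingales and Decomposable Sets}
\medskip

Besides the optional section theorem and the measurable selection theorem, we need the following known facts.
\begin{itemize}
\item[{\bf(F1)}] (See \cite[Chapters VI and VII]{DM}.) Let $X$ be a bounded submartingale, with no path regularity. Almost surely its limits $X_{t\pm}$ along dyadic times exist for all $t$. For each $t$ one has $X_{t-}\le X_t\le X_{t+}$ a.s., with equalities outside a countable set of times. Moreover, $X_{t+}=X_0+\int_0^t\zeta_sdB_s+C_t$, where $\zeta\in\cH^2$ and $C\ge0$ is adapted, c\`adl\`ag, increasing and integrable.

\item[{\bf(F2)}] (Aggregation \cite{DL} and the Mertens decomposition \cite[Appendix I]{DM}; see also \cite{BPT}.) Let $X(\tau)\in L^\infty(\cF_\tau)$, $\tau\in\cM_{0,T}$, be uniformly bounded. Assume that $X(\si)=X(\tau)$ on $\{\si=\tau\}$, and that $X(\si)\le E[X(\tau)|\cF_\si]$ if $\si\le\tau$. Then there is a unique optional process $X$ with $X_\tau=X(\tau)$ for all $\tau$. It is the sum of a continuous martingale and an increasing process.

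\item[{\bf(F3)}] (\cite{HU}; for convergence in measure see \cite[Section 2.1]{Mol} or \cite[Section 5.4]{KS}.) Let $\cK$ be a nonempty set of predictable $\hR^m$-valued processes, closed under convergence in measure. Assume that $\cK$ is {\it decomposable}: $\ind_Hu+\ind_{H^c}v\in\cK$ for all $u,v\in\cK$ and all predictable sets $H$. Then there are $u^1,u^2,\ldots\in\cK$ such that a predictable $u$ belongs to $\cK$ if and only if, a.e., $u(t,\omega)$ lies in the closure of $\{u^j(t,\omega):j\ge1\}$.
\end{itemize}

\section{Nonlinear Expectations on $L^\infty(\cF_T)$}

\begin{defn}\label{NE}
A nonlinear expectation is a family of maps $\cE_\tau:L^\infty(\cF_T)\to L^\infty(\cF_\tau)$, $\tau\in\cM_{0,T}$, with the following properties.
\begin{itemize}
\item[{\bf(E1)}] Monotonicity: $\cE_\tau[\xi]\ge\cE_\tau[\eta]$ if $\xi\ge\eta$.
\item[{\bf(E2)}] Translation invariance: $\cE_\tau[0]=0$, and $\cE_\tau[\xi+\eta]=\cE_\tau[\xi]+\eta$ if $\eta\in L^\infty(\cF_\tau)$.
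\item[{\bf(E3)}] Time-consistency: $\cE_\si[\cE_\tau[\xi]]=\cE_\si[\xi]$ if $\si\le\tau$.
\item[{\bf(E4)}] Sensitivity: $\cE_0[-c\ind_D]<0<\cE_0[c\ind_D]$ if $c>0$, $D\in\cF_T$ and $P(D)>0$.
\end{itemize}
\end{defn}

We call $\cE$ {\it strictly monotone} if $\xi\ge\eta$ and $\cE_0[\xi]=\cE_0[\eta]$ imply $\xi=\eta$. This property is part of the definition in \cite{CHMP}, and it implies (E4). We call $\cE$ {\it convex} if each $\cE_\tau$ is convex. The axioms have the following elementary consequences.
\begin{itemize}
\item[(1)] $\|\cE_\tau[\xi]-\cE_\tau[\eta]\|_\infty\le\|\xi-\eta\|_\infty$.
\item[(2)] ({\it Zero-one law}) If $\xi=\eta$ on $A\in\cF_\tau$, then $\cE_\tau[\xi]=\cE_\tau[\eta]$ on $A$.
\item[(3)] For all $\si,\tau$, one has $\cE_\si[\xi]=\cE_\tau[\xi]$ on $\{\si=\tau\}$, and $\cE_\si[\cE_\tau[\xi]]=\cE_{\si\wedge\tau}[\xi]$.
\item[(4)] If $\eta\ge0$ and $\cE_0[\eta]\le0$, or if $\eta\le0$ and $\cE_0[\eta]\ge0$, then $\eta=0$.
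\item[(5)] $\cE^-_\tau[\xi]\dfnn-\cE_\tau[-\xi]$ is again a nonlinear expectation.
\end{itemize}
For (2), apply (E1) and (E2) to $|\xi-\eta|\le\|\xi-\eta\|_\infty\ind_{A^c}$. For the first part of (3), comparison with $\si\wedge\tau$ allows us to assume $\si\le\tau$. With $A=\{\si=\tau\}$, the variable $\ind_A\cE_\tau[\xi]$ is then $\cF_\si$-measurable, so $\ind_A\cE_\si[\xi]=\cE_\si[\ind_A\cE_\tau[\xi]]=\ind_A\cE_\tau[\xi]$. The second part follows by considering $\{\si\le\tau\}$ and its complement. The other claims are immediate.

Nonlinear expectations are often given at deterministic times only. We say that $\cE_0$ is {\it continuous from below} (resp. {\it above}) if $\cE_0[\xi_n]\to\cE_0[\xi]$ whenever $\xi_n\uparrow\xi$ (resp. $\xi_n\downarrow\xi$) a.s., all variables being bounded. Continuity from below yields the Fatou property
\begin{equation}\label{fatou}
\cE_0[\xi]\le\liminf_n\cE_0[\xi_n]\quad\text{if $\xi_n\to\xi$ in probability and $\sup_n\|\xi_n\|_\infty<\infty$.}
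\end{equation}
The domination conditions of \cite{CHMP,HMPY} imply both kinds of continuity, and either kind brings us back to Definition \ref{NE}. For convex $\cE$, compare \cite{FLRZ}.

\begin{prop}\label{ext}
Let $\{\cE_t\}_{t\in[0,T]}$ satisfy (E1)--(E4) for deterministic times. If $\cE_0$ is continuous from below or from above, then the family extends uniquely to a nonlinear expectation.
\end{prop}

{\it Proof.} By symmetry we may assume (\ref{fatou}). For finitely valued $\tau$ put $\cE_\tau\dfnn\sum_t\ind_{\{\tau=t\}}\cE_t$. The zero-one law and backward induction give (E1)--(E3) for such times.

Fix $\xi$ and $a<b$, and put $M_t\dfnn\cE_t[\xi]$ and $K\dfnn|b|+\|\xi\|_\infty$. Suppose that the event $D$ on which $M$ upcrosses $[a,b]$ infinitely often along dyadic times has positive probability. For $n\ge1$ choose a dyadic grid such that the event $D_n$ of at least $n$ upcrossings along it satisfies $P(D\setminus D_n)\le2^{-n-1}P(D)$. Then $D'\dfnn\bigcap_nD_n$ has positive probability. On the grid chosen for $n$, the events ``the $j$-th upcrossing begins but is not completed'', $1\le j\le n$, are disjoint. One of them, $N_n$, has probability at most $1/n$. Let $G\supset D'$ be the event that this upcrossing begins, and let $\si\le\tau$ be its beginning and end, each set equal to $T$ if it does not occur. On $G\in\cF_\si$ we have $M_\si\le a$ and $M_\tau\ge b-K\ind_{N_n}$. Hence $\cE_\si[-K\ind_{N_n}]\le-(b-a)\ind_G$, and
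\[
\cE_0[-K\ind_{N_n}]\le\cE_0[-(b-a)\ind_{D'}]<0\qquad\text{for all }n.
\]
This contradicts (\ref{fatou}). So $M$ has one-sided limits along dyadic times.

For $\tau\in\cM_{0,T}$, let $\tau_n$ be the first point of the $n$-th dyadic grid in $[\tau,T]$. Define $\bar\cE_\tau[\xi]\dfnn m\dfnn\lim_nM_{\tau_n}$. This variable is $\cF_\tau$-measurable, and (E1), (E2) pass to the limit. Furthermore,
\[
\cE_0[M_{\tau_n}]=\cE_0[\xi],\qquad \cE_0[\xi+m-M_{\tau_n}]=\cE_0[m].
\]
Applying (\ref{fatou}) to both identities gives $\cE_0[m]\le\cE_0[\xi]\le\cE_0[m]$. Thus $\cE_0\circ\bar\cE_\tau=\cE_0$.

Finally, let $\Phi,\Psi:L^\infty(\cF_T)\to L^\infty(\cF_\si)$ satisfy (E1), (E2) at $\si$, and $\cE_0\circ\Phi=\cE_0\circ\Psi=\cE_0$. For $A\in\cF_\si$ and $\eta=\ind_A(\xi-\Psi[\xi])$ we have $\Psi[\eta]=0$. Therefore $\cE_0[\ind_A(\Phi[\xi]-\Psi[\xi])]=\cE_0[\Phi[\eta]]=0$, and $\Phi=\Psi$ by (4). This proves that $\bar\cE_t=\cE_t$, that $\bar\cE_\si\circ\bar\cE_\tau=\bar\cE_\si$ for $\si\le\tau$, and that the extension is unique. \qed

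From now on $\cE$ is an arbitrary nonlinear expectation, with no continuity assumed. We first show that sensitivity is locally uniform.

\begin{lem}\label{rare}
For all $c,p>0$ there are $\e\in(0,c\wedge1)$ and a $p$-horizon $\rho$ such that, for every stopping time $\tau\le\rho$ and every $N\in\cF_T$ with $P(N|\cF_\tau)\le\e$,
\[
\cE_\tau[c\ind_N]\le c-\e.
\]
\end{lem}

{\it Proof.} Call $\si\in\cM_{0,T}$ {\it $\e$-critical} if there is $N\in\cF_T$ such that
\[
P(N|\cF_\si)\le\e\quad\text{and}\quad\cE_\si[c\ind_N]\ge c-\e\qquad\text{on }\{\si<T\}.
\]
The constant $T$ is $\e$-critical. If $\si_1,\si_2$ are $\e$-critical with events $N_1,N_2$, then by (2) and (3) so is $\si_1\wedge\si_2$: use $N_1$ on $\{\si_1\le\si_2\}$ and $N_2$ elsewhere. Hence the essential infimum $\theta_\e$ of the $\e$-critical times is a decreasing limit of such times. It is a stopping time, and it increases as $\e\downarrow0$.

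We claim that $P(\theta_\e<T)\to0$. Otherwise the events $\{\theta_\e<T\}$ decrease to an event $D$ with $P(D)>0$. Take $\e_k>0$ with $\sum_k\e_k<P(D)/2$. Choose $\e_k$-critical times $\si_k$, with events $N_k$, such that $P(D\cap\{\si_k=T\})\le\e_k$. Since also $P(N_k\cap\{\si_k<T\})\le\e_k$, the event
\[
D'\dfnn\bigcap_k\big(\{\si_k<T\}\setminus N_k\big)
\]
has positive probability. Now $-c\ind_{D'}\ge c\ind_{N_k}-c$, and $\ind_{D'}=0$ on $\{\si_k=T\}$. So $\cE_{\si_k}[-c\ind_{D'}]\ge-\e_k$, and hence $\cE_0[-c\ind_{D'}]\ge-\e_k$ for every $k$. This contradicts (E4).

Fix $\e<c\wedge1$ such that $\theta=\theta_\e$ satisfies $P(\theta<T)<(p\wedge1)/2$, and put
\[
\rho\dfnn\inf\big\{t:P(\theta<T|\cF_t)\ge1/2\big\}\wedge T.
\]
By Doob's inequality, $\rho$ is a $p$-horizon. The continuous martingale in this formula starts below $1/2$, and on $\{\theta<T\}$ it equals $1$ at time $\theta$. Thus $\rho<\theta$ on $\{\theta<T\}$.

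Let $\tau$ and $N$ be as in the statement, and $G\dfnn\{\cE_\tau[c\ind_N]>c-\e\}$. The time $\tau\ind_G+T\ind_{G^c}$ is $\e$-critical. On $G\cap\{\tau<T\}$ we would therefore have $\theta\le\tau\le\rho<\theta$, so this event is null. On $\{\tau=T\}$ we have $\ind_N=P(N|\cF_\tau)<1$, so $\cE_\tau[c\ind_N]=0$. Hence $P(G)=0$. \qed

For $\lambda\ne0$ let $\cR^\lambda_\tau[\xi]\dfnn\lambda^{-1}\ln E[e^{\lambda\xi}|\cF_\tau]$ be the entropic expectation. A stopping argument of John-Nirenberg type turns Lemma \ref{rare} into bounds that hold for all terminal values simultaneously.

\begin{thm}\label{ent}
For all $c,p>0$ there are $\lambda>0$ and a $p$-horizon $\rho$ such that
\[
\cR^{-\lambda}_\si[\xi]-c\le\cE_\si[\xi]\le\cR^\lambda_\si[\xi]+c,\qquad\xi\in L^\infty(\cF_\rho),\ \si\in\cM_{0,T}.
\]
\end{thm}

{\it Proof.} The upper bound survives decreasing $\rho$ and increasing $\lambda$. By (5) and (3), it is thus enough to prove the upper bound, for $\si\le\rho$. Take $\e,\rho$ from Lemma \ref{rare} and define $\lambda$ by $e^{-\lambda\e/2}=\e$. Given $\xi\in L^\infty(\cF_\rho)$, let $U$ be the continuous version of $\cR^\lambda_t[\xi]$. Let $L\le2\|\xi\|_\infty$ be the least constant such that $\cE_\si[\xi]\le U_\si+L$ for all $\si\le\rho$, and suppose that $L>c$. For $\si\le\rho$ put
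\[
\tau\dfnn\inf\{t\ge\si:U_t\ge U_\si+\e/2\}\wedge\rho,\qquad N\dfnn\{U_\tau=U_\si+\e/2\}.
\]
Since $e^{\lambda U}$ is a martingale, $P(N|\cF_\si)\le e^{-\lambda\e/2}=\e$. Outside $N$ we have $\tau=\rho$, so that $\cE_\tau[\xi]=\xi=U_\tau$. Therefore
\[
\cE_\tau[\xi]\le U_\si+\e/2+L\ind_N\le U_\si+\e/2+(L-c)+c\ind_N.
\]
Applying $\cE_\si$ and Lemma \ref{rare}, we get $\cE_\si[\xi]\le U_\si+L-\e/2$. As $\si\le\rho$ was arbitrary, this contradicts the minimality of $L$. \qed

\section{Some Fine Properties of $\cE$-Martingales}

Theorem \ref{ent} has an additive error $c$, which does not shrink with the length of the time interval. The next proof absorbs this error into a single process that does not depend on $\xi$.

\begin{prop}\label{semi}
For each $\xi\in L^\infty(\cF_T)$ there is a continuous semimartingale $M^\xi$ with $M^\xi_\tau=\cE_\tau[\xi]$ for all $\tau\in\cM_{0,T}$. Write $dM^\xi=-dV+Z\,dB$, and let $f$ be the density of the absolutely continuous part of the finite variation process $V$. For each $p>0$ there are a $p$-horizon $\rho$, a constant $\lambda>0$ and a predictable $\alpha\ge0$ with $\int_0^T\alpha_tdt$ bounded, all independent of $\xi$, such that
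\begin{equation}\label{growth}
|f_t|\le\alpha_t+\lambda|Z_t|^2\qquad\text{a.e. on }[0,\rho].
\end{equation}
\end{prop}

{\it Proof.} Fix $c,p>0$, take $\lambda,\rho$ from Theorem \ref{ent}, and define for stopping times $\tau\le\rho$
\[
R(\tau)\dfnn\esssup_{\eta\in L^\infty(\cF_\rho)}\big(\cE_\tau[\eta]-\cR^\lambda_\tau[\eta]\big)\in[0,c].
\]
By (3), $R(\si)=R(\tau)$ on $\{\si=\tau\}$. The differences in this formula are directed upwards by (2), and do not change if $\eta$ is replaced by $\eta-\cE_\tau[\eta]$. So there are $\eta_n\in L^\infty(\cF_\rho)$ with $\cE_\tau[\eta_n]=0$ and $\cR^\lambda_\tau[\eta_n]\downarrow-R(\tau)$. For $\si\le\tau$, use $\eta=\cE_\tau[\xi]+\eta_n$ in the definition of $R(\si)$. Both $\cE$ and $\cR^\lambda$ satisfy (E2) and (E3), whence
\[
R(\si)\ge\cE_\si[\xi]-\cR^\lambda_\si\big[\cE_\tau[\xi]+\cR^\lambda_\tau[\eta_n]\big].
\]
In the limit, $\cE_\si[\xi]-R(\si)\le\cR^\lambda_\si[\cE_\tau[\xi]-R(\tau)]$. This says that the family
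\[
X^\xi(\tau)\dfnn\exp\big\{\lambda\big(\cE_{\tau\wedge\rho}[\xi]-R(\tau\wedge\rho)\big)\big\},\qquad\tau\in\cM_{0,T},
\]
satisfies the assumptions of (F2). Let $X^\xi$ be the resulting process, and put
\[
R\dfnn-\lambda^{-1}\ln X^0,\qquad M\dfnn\lambda^{-1}\ln X^\xi+R.
\]
By the section theorem, $X^\xi$ is bounded away from $0$ and $0\le R\le c$. The optional process $M$ has one-sided limits, and $M_\tau=\cE_{\tau\wedge\rho}[\xi]$. Since $X^\xi$ has no negative jumps, $M_t-M_{t-}\ge-c$ and $M_{t+}-M_t\ge-c$ for all $t$.

Carry out this construction with $c=p=2^{-k}$, obtaining $\rho_k$ and $M^{(k)}$. Almost surely $\rho_k=T$ for all large $k$, and by the section theorem $M^{(k)}=M^{(j)}$ on $[0,\rho_k\wedge\rho_j]$. So the paths of $M^{(k)}$ are eventually independent of $k$. They define an optional process $M^\xi$ with $M^\xi_\tau=\cE_\tau[\xi]$, which has one-sided limits and no negative jumps on either side. The same argument for $\cE^-$ and $-\xi$ excludes positive jumps. Hence $M^\xi$ is continuous. It follows that $(M^\xi)^\rho=\lambda^{-1}(\ln X^\xi_+-\ln X^0_+)$ for each of the above horizons, and so $M^\xi$ is a semimartingale.

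Now take $c=1$ and write $dR_+=-dV^R+Z^RdB$. Let $r$ be a predictable density of the absolutely continuous part of $V^R$. The finite variation part of $X^\xi_+=\exp\{\lambda((M^\xi)^\rho-R_+)\}$ is increasing. By It\^o's formula, this forces
\[
-f+r+\tfrac\lambda2|Z-Z^R|^2\ge0\qquad\text{a.e. on }[0,\rho].
\]
Thus $f\le\alpha+\lambda|Z|^2$ there, where $\alpha\dfnn|r|+\lambda|Z^R|^2$ has integrable paths and does not depend on $\xi$. The lower bound comes from $\cE^-$. As $p$ is arbitrary, we may finally decrease $\rho$ so that $\int_0^\rho\alpha_tdt$ is bounded, and set $\alpha=0$ after $\rho$. \qed

An {\it $\cE$-martingale} is a bounded continuous adapted process $M$ with $\cE_t[M_T]=M_t$ for all $t\in[0,T]$. Such a process is indistinguishable from $M^{M_T}$. By (3), it remains an $\cE$-martingale when stopped. A {\it local $\cE$-martingale} is a continuous adapted process $M$ such that, for each $p>0$, $M^\rho$ is an $\cE$-martingale for some $p$-horizon $\rho$. Let $\cL$ be the set of local $\cE$-martingales null at $0$. Its elements are semimartingales and satisfy (\ref{growth}).

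\begin{lem}\label{stab}
\begin{itemize}
\item[(i)] $\cL$ is closed under uniform convergence in probability.
\item[(ii)] If $M,M'\in\cL$ and $H$ is a predictable set, then $\int\ind_HdM+\int\ind_{H^c}dM'\in\cL$.
\item[(iii)] The finite variation part of each $M\in\cL$ is absolutely continuous.
\item[(iv)] If $\cE$ is strictly monotone or convex, then two elements of $\cL$ with the same local martingale part coincide.
\end{itemize}
\end{lem}

{\it Proof.} (i) Let $M^n\in\cL$ converge to $M$. Along a subsequence, there are $2^{-n}$-horizons $\tau_n$ such that $(M^n)^{\tau_n}$ is an $\cE$-martingale and $|M^n-M|\le2^{-n}$ on $[0,\tau_n]$. Here we use the continuity of the paths. The time $\rho=\inf_{n>k}\tau_n$ is a $2^{-k}$-horizon, and $(M^n)^\rho\to M^\rho$ uniformly in $(t,\omega)$. By (1), $M^\rho$ is an $\cE$-martingale.

(ii) First let $H=\bigcup_i(s_i,s_{i+1}]\times A_i$, for a finite partition $\{s_i\}$ of $[0,T]$ and $A_i\in\cF_{s_i}$. After stopping, $M$ and $M'$ are $\cE$-martingales. By (E2) and (2), the pasted process $N$ satisfies $\cE_t[N_{s_{i+1}}]=N_t$ for $t\in[s_i,s_{i+1}]$. By (E3) it is an $\cE$-martingale. These sets $H$ form an algebra that generates the predictable $\si$-field on $(0,T]\times\Omega$. The sets for which (ii) holds form a monotone class, by (i) and dominated convergence for stochastic integrals.

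(iii) Let $dM=-dV+Z\,dB$, and let $V^\pm$ be the positive and negative variations of the singular part of $V$. The sets $H^\pm\dfnn\{\lim_nn(V_t-V_{(t-1/n)^+})=\pm\infty\}$ are predictable. By the differentiation theory of functions of finite variation, they are $\mu$-null and $\int\ind_{H^\pm}dV=\pm V^\pm$. Taking $M'=0$ in (ii), we get $\mp V^\pm=\int\ind_{H^\pm}dM\in\cL$. Then (4) gives $V^\pm=0$.

(iv) Let $dM=-f\,dt+Z\,dB$ and $dM'=-f'dt+Z\,dB$. By (ii) we may replace $f,f'$ by $f\wedge f',f\vee f'$. Then $V\dfnn M-M'$ is increasing. Let $\rho$ be a horizon for which $M^\rho$ and $(M')^\rho$ are $\cE$-martingales. Since $\cE_0[M_\rho]=\cE_0[M_\rho-V_\rho]$, strict monotonicity gives $V_\rho=0$. In the convex case, the map $k\mapsto\cE_t[M_\rho-k(V_\rho-V_{t\wedge\rho})]$ is convex and nonincreasing, and equals $M_{t\wedge\rho}$ at $k=0$ and $k=1$. It thus has this value for all $k\ge1$. So $M-kV\in\cL$ for all $k\ge1$, and (\ref{growth}) forces $f=f'$. \qed

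By (iii) we can identify $\cL$ with the set $\cG$ of predictable pairs $(Z,f)$ such that $Z\in\cH_{loc}$, $f$ has integrable paths, and $\int Z\,dB-\int f\,dt\in\cL$.

\begin{lem}\label{dense}
For each $z\in\hR^d$ there are $(Z^n,f^n)\in\cG$ with $Z^n\to z$ in measure.
\end{lem}

{\it Proof.} Given $p$, take $\rho,\lambda,\alpha$ as in (\ref{growth}). Decrease $\rho$ to a $2p$-horizon such that $B^\rho$ is $\frac14$-H\"older with a deterministic constant. Put $X\dfnn zB^\rho$ and $Z\dfnn z\ind_{[0,\rho]}$. By Lemma \ref{stab}(ii), there is an element of $\cL$ whose increments on each interval $[t_i,t_{i+1}]$ of the $n$-th dyadic grid are those of $\cE_t[X_{t_{i+1}}]$. Its coefficients $(Z^n,f^n)$ vanish after $\rho$. On $[t_i,t_{i+1}]$, the process $D_t\dfnn\cE_t[X_{t_{i+1}}]-X_t=\cE_t[X_{t_{i+1}}-X_t]$ satisfies
\[
dD=-f^ndt+(Z^n-Z)\,dB,\qquad D_{t_{i+1}}=0,\qquad|D|\le\e_n,
\]
with constants $\e_n\to0$. Once $8\lambda\e_n\le1$, (\ref{growth}) gives
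\[
2|Df^n|\le2\e_n(\alpha+2\lambda|z|^2)+\tfrac12|Z^n-Z|^2.
\]
Apply It\^o's formula to the bounded process $D^2$, localize the stochastic integral, and sum over $i$. The result is
\[
E\int_0^T|Z^n_t-Z_t|^2dt\le4\e_nE\int_0^T(\alpha_t+2\lambda|z|^2)dt\longrightarrow0.
\]
Since $\mu(Z\ne z)\le2pT$, a diagonal sequence with $p\to0$ has the required property. \qed

We can now construct the generator.

\begin{thm}\label{rep}
{\rm(Representation Theorem)} Let $\cE$ be a nonlinear expectation. There are generators $\ug\le\og$, independent of $y$ and vanishing at $z=0$, such that $\og$ and $\ug^-$ satisfy (G1) and (G2), and the following hold.
\begin{itemize}
\item[(i)] Every local $\cE$-martingale has the form $dM=-f\,dt+Z\,dB$, with $\ug(t,Z_t)\le f_t\le\og(t,Z_t)$ a.e.
\item[(ii)] For $g\in\{\ug,\og\}$ and every $Z\in\cH_{loc}$, the process $\int Z\,dB-\int g(t,Z_t)dt$ is a local $\cE$-martingale.
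\item[(iii)] If $\cE$ is strictly monotone or convex, then $\ug=\og$ outside a $\mu$-null set. Their common value $g$ is continuous in $z$, and for each $\xi\in L^\infty(\cF_T)$ there is $Z\in\cH_{loc}$ with
\begin{equation}\label{bsde}
\cE_t[\xi]=\xi+\int_t^Tg(s,Z_s)ds-\int_t^TZ_sdB_s,\qquad t\in[0,T].
\end{equation}
Up to a $\mu$-null set, $g$ is the only generator $g(t,z)$, continuous in $z$, with this property.
\end{itemize}
\end{thm}

{\it Proof.} Let $\cK$ be the closure of $\cG$ under convergence in measure. By Lemma \ref{stab}(ii) it is decomposable. Let $u^j=(\hat Z^j,\hat f^j)$ be given by (F3), and let $\Gamma(t,\omega)\subset\hR^d\times\hR$ be the closure of $\{u^j(t,\omega)\}_{j\ge1}$. The bounds (\ref{growth}), taken along a sequence $p\to0$, pass to $\cK$. Outside a $\mu$-null set they therefore hold at all points of $\Gamma$.

We claim that
\begin{equation}\label{closed}
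(Z,f)\in\cK\ \text{ and }\ Z\in\cH_{loc}\quad\Longrightarrow\quad(Z,f)\in\cG.
\end{equation}
Take $(Z^n,f^n)\in\cG$ converging a.e. to $(Z,f)$, and replace it by $(0,0)$ on $\{|Z^n-Z|>1\}$. The new pairs lie in $\cG$ and still converge a.e. They satisfy $|Z^n|\le|Z|+1$, and $|f^n|\le\alpha+\lambda(|Z|+1)^2$ on each of the events $\{\rho=T\}$, which exhaust $\Omega$. By dominated convergence, $\int_0^T(|Z^n-Z|^2+|f^n-f|)dt\to0$ a.s. Lemma \ref{stab}(i) now gives (\ref{closed}).

Consider the fibres $\Gamma_z\dfnn\{a\in\hR:(z,a)\in\Gamma\}$. Outside a null set they are compact, and bounded uniformly for $z$ in bounded sets. Take an a.e. convergent subsequence in Lemma \ref{dense}. Since $\Gamma$ is closed, $\Gamma_z$ is a.e. nonempty for all rational $z$. By compactness it is then nonempty for all $z$. Define
\[
\og(t,z)\dfnn\max\Gamma_z=\inf_{k\ge1}\sup\big\{\hat f^j_t:|\hat Z^j_t-z|<1/k\big\},\qquad\ug(t,z)\dfnn\min\Gamma_z,
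\]
and set both equal to $0$ on the exceptional predictable null set. The formula shows that $\og$ is jointly measurable and upper semicontinuous in $z$. Likewise $\ug$ is jointly measurable and lower semicontinuous. Condition (G2) follows from (\ref{growth}).

Assertion (i) holds because $\cG\subset\cK$. For (ii), the pair $(Z,g(\cdot,Z))$ is predictable and takes its values in $\Gamma$. It belongs to $\cK$ by (F3), and to $\cG$ by (\ref{closed}). Since $(0,0)\in\cG$, we have $\ug(t,0)\le0\le\og(t,0)$. Then (ii) with $Z=0$, together with (4), shows that both vanish a.e.

Suppose that $\ug(t,\omega,\cdot)\ne\og(t,\omega,\cdot)$ on a set of positive measure. Measurable selection gives a bounded predictable $Z$ with $\ug(t,Z_t)<\og(t,Z_t)$ on a set of positive measure. In case (iii), this contradicts (ii) and Lemma \ref{stab}(iv). So $g=\ug=\og$ is both upper and lower semicontinuous, and (i) gives (\ref{bsde}). If $g'$ is another such generator, then $g'(\cdot,Z)=f=g(\cdot,Z)$ for all $(Z,f)\in\cG$. By Lemma \ref{dense}, $g'(\cdot,z)=g(\cdot,z)$ a.e. for rational $z$, and continuity does the rest. \qed

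Monotone continuity determines which solution of the BSDE is selected.

\begin{cor}\label{uniq}
In case (iii) of Theorem \ref{rep}, assume that $\cE_0$ is continuous from below (resp. above). Then $M^\xi$ is the smallest (resp. largest) bounded solution of BSDE$(\xi,g)$. If both hold, this BSDE has exactly one bounded solution for each $\xi\in L^\infty(\cF_T)$, and $\cE$ is the corresponding $g$-expectation.
\end{cor}

{\it Proof.} A bounded solution $Y$ is a local $\cE$-martingale by Theorem \ref{rep}(ii). For suitable $1/k$-horizons $\rho_k$ and all $A\in\cF_t$, we thus have $\cE_0[\ind_A(Y_{\rho_k}-Y_{t\wedge\rho_k})]=0$. Under (\ref{fatou}) it follows that
\[
\cE_0[\ind_A(M^\xi_t-Y_t)]=\cE_0[\ind_A(\xi-Y_t)]\le0.
\]
Take $A=\{M^\xi_t>Y_t\}$ and use (4). The other case is symmetric. \qed

\section{Main Results}

We start with a given generator, which may depend on $y$. Under (G1) and (G2) the BSDE may have no solution or several, so we define submartingales without presupposing a $g$-evaluation.

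\begin{defn}\label{gsub}
An adapted process $Y$ is a $g$-submartingale if there is a continuous adapted process $U$ with the following property: for all $0\le s\le t\le T$, some subsolution $(y,z)$ on $[s,t]$ satisfies
\[
y_t=Y_t,\qquad y_s\ge Y_s,\qquad|y|\le U\ \text{ on }[s,t].
\]
It is a strong $g$-submartingale if it is optional and the same holds for stopping times in place of $s,t$. It is a (strong) $g$-supermartingale if $-Y$ is a (strong) $g^-$-submartingale.
\end{defn}

No integrability is required of $U$. The $g$-submartingales of \cite{MY} satisfy this definition with $y_r=\cE^g_{r,t}[Y_t]$, the $g$-evaluation of $Y_t$, and a constant $U$ given by \cite[Corollary 2.2]{Ko}. For the unbounded solutions of Briand and Hu \cite{BH}, their a priori estimate supplies $U$ when $\sup_t|Y_t|$ has all exponential moments.

\begin{thm}\label{DMg}
{\rm(Doob-Meyer Decomposition for $g$-Submartingales)} Assume (G1) and (G2), and let $Y$ be a $g$-submartingale. There are $Z\in\cH_{loc}$ and an adapted increasing process $A$ null at $0$ such that a modification of $Y$ satisfies $\int_0^T|g(s,Y_s,Z_s)|ds<\infty$ and
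\begin{equation}\label{dm}
Y_t=Y_T+\int_t^Tg(s,Y_s,Z_s)ds-A_T+A_t-\int_t^TZ_sdB_s,\qquad t\in[0,T].
\end{equation}
The process $Z$ is unique a.e., and $A$ is unique up to modification. If $Y$ is strong or right-continuous, no modification is needed, and in the latter case $A$ is c\`adl\`ag. If $g^-$ satisfies (G1) and (G2), the same holds for $g$-supermartingales, with $A$ decreasing.
\end{thm}

{\it Proof.} It suffices to treat submartingales.

{\it Step 1: reduction to a classical submartingale.} Fix $p>0$ and choose $K>U_0$ with $P(\sup_tU_t\ge K)\le p$. Take $\rho,\lambda,\alpha$ from (G2), and decrease $\rho$ to a $2p$-horizon with $U\le K$ on $[0,\rho]$. Put $\kappa\dfnn2\lambda$ and
\begin{align*}
\Phi(y)_t&\dfnn e^{\kappa y_t}\ind_{\{t\le\rho\}}+e^{\kappa K}\ind_{\{t>\rho\}}+\kappa e^{\kappa K}\int_0^{t\wedge\rho}\alpha_rdr,\\
h(t,y,z)&\dfnn\ind_{\{t\le\rho\}}\Big(\kappa e^{\kappa y}\big(\lambda|z|^2-g(t,y,z)\big)+\kappa e^{\kappa K}\alpha_t\Big).
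\end{align*}
On $[-K,K]\times\hR^d$, the function $h(t,\cdot,\cdot)$ is nonnegative and lower semicontinuous. Let $(y,z)$ be a subsolution on $[s,t]$ with $|y|\le U$. The jump of $\Phi(y)$ just after $\rho$ is upward. So It\^o's formula shows that
\begin{equation}\label{incr}
\Phi(y)-\int h(r,y_r,z_r)dr-\int\ind_{\{r\le\rho\}}\kappa e^{\kappa y_r}z_rdB_r\quad\text{is increasing on }[s,t].
\end{equation}
As $\Phi(y)$ is bounded, localization and monotone convergence give
\begin{equation}\label{subm}
E\big[\Phi(y)_t-\Phi(y)_s\big|\cF_s\big]\ge E\Big[\int_s^th(r,y_r,z_r)dr\Big|\cF_s\Big]\ge0.
\end{equation}
By Definition \ref{gsub}, $X\dfnn\Phi(Y)$ is therefore a bounded submartingale. Write $X_+=X_0+\int\zeta\,dB+C$ as in (F1), and put $m\dfnn EX_T-X_0=EC_T$. Define
\[
W_t\dfnn X_{t+}-\kappa e^{\kappa K}\int_0^{t\wedge\rho}\alpha_rdr\in[e^{-\kappa K},e^{\kappa K}],\qquad\tilde Y\dfnn\frac{\ln W}{\kappa},\qquad Z\dfnn\frac{\zeta}{\kappa W}.
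\]
The process $\tilde Y$ equals the right limit $Y_+$ along dyadic times on $[0,\rho)$, and on all of $[0,T]$ when $\rho=T$.

{\it Step 2: approximation.} On each interval $(t_i,t_{i+1}]$ of the $n$-th dyadic grid, let $(y^n,z^n)$ be a subsolution given by Definition \ref{gsub}, and put $y^n_0=Y_0$. The jumps of $y^n$ just after grid points are upward. So (\ref{incr}) and (\ref{subm}) hold for $(y^n,z^n)$ and all $s\le t$. Hence $X^n\dfnn\Phi(y^n)$ is a bounded submartingale that agrees with $X$ on the grid, and its decomposition (F1) is
\[
X^n_+=X_0+\int\zeta^ndB+C^n,\qquad\zeta^n=\ind_{[0,\rho]}\kappa e^{\kappa y^n}z^n,\qquad EC^n_T=m.
\]
For $t\in[t_i,t_{i+1}]$, both $X^n_t$ and $X_t$ lie below $E[X_{t_{i+1}}|\cF_t]$ and have mean at least $EX_{t_i}$. Thus $E|X^n_t-X_t|\le2(EX_{t_{i+1}}-EX_{t_i})$, and $D^n\dfnn X^n_+-X_+$ satisfies
\[
E\int_0^T|D^n_t|dt\le2mT2^{-n}.
\]

For $\e>0$ let $\phi(x)\dfnn(x^2+\e^2)^{1/2}$. This function is convex, $|\phi'|\le1$, and $\phi''\ge1/(3\e)$ on $[-\e,\e]$. In It\^o's formula for $\phi(D^n)$ the jump corrections are nonnegative. Also $\phi(D^n_T)=\phi(0)\le\phi(D^n_0)$. Taking expectations, we obtain
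\[
\frac1{6\e}E\int_0^T\ind_{\{|D^n_t|\le\e\}}|\zeta^n_t-\zeta_t|^2dt\le EC^n_T+EC_T=2m.
\]
Consequently $\mu(|\zeta^n-\zeta|>\delta)\le\mu(|D^n|>\e)+12m\e/\delta^2$ for each $\delta>0$. Letting $n\to\infty$ and then $\e\to0$ shows that $\zeta^n\to\zeta$ in measure. Along a subsequence, $(y^n,z^n)\to(\tilde Y,Z)$ a.e. on $[0,\rho]$.

{\it Step 3: identification of the drift.} Let $s<t$ be dyadic and $G\in\cF_s$. For large $n$ we have $X^n_s=X_s$ and $X^n_t=X_t$. By (\ref{subm}), Fatou's lemma and the lower semicontinuity of $h$,
\[
E\big[\ind_G(X_t-X_s)\big]\ge E\Big[\ind_G\int_s^th(r,\tilde Y_r,Z_r)dr\Big].
\]
In particular $h(\cdot,\tilde Y,Z)$ is $\mu$-integrable, so $\int_0^\rho|g(r,\tilde Y_r,Z_r)|dr<\infty$. Passing to right limits, we see that $X_+-\int h(r,\tilde Y_r,Z_r)dr$ is a submartingale. Its finite variation part $C'\dfnn C-\int h(r,\tilde Y_r,Z_r)dr$ is therefore increasing. Since $\zeta$ vanishes after $\rho$, It\^o's formula for $\ln W$ gives
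\[
d\tilde Y_t=\ind_{\{t\le\rho\}}\big(-g(t,\tilde Y_t,Z_t)dt+Z_tdB_t\big)+dA'_t,\qquad A'_t\dfnn\int_0^t\frac{d(C')^c_r}{\kappa W_r}+\sum_{0<r\le t}\Delta\tilde Y_r.
\]
Here $(C')^c$ is the continuous part of $C'$. The process $A'$ is increasing, because $\Delta W=\Delta C'\ge0$.

{\it Step 4: conclusion.} Let $p\to0$ along a sequence. The events $\{\rho=T\}$ exhaust $\Omega$. The processes $Z$ belonging to two horizons agree up to the smaller one, as each is the density of the covariation of $Y_+$ with $B$. We thus obtain $Z\in\cH_{loc}$ and a c\`adl\`ag increasing process $A'$, null at $0$, with
\[
Y_{t+}=Y_{0+}-\int_0^tg(r,Y_{r+},Z_r)dr+A'_t+\int_0^tZ_rdB_r,\qquad t\in[0,T].
\]
By (F1), for each $t$ we have almost surely
\begin{equation}\label{order}
Y_{t-}\le Y_t\le Y_{t+},
\end{equation}
with equalities for $t$ outside a countable set $S\ni0$. Replace $Y_t$ by $Y_{t+}$ for $t\notin S$. Then (\ref{order}) holds a.s. for all $t$ simultaneously. Hence
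\[
A_t\dfnn A'_t+(Y_{0+}-Y_0)-(Y_{t+}-Y_t)
\]
is increasing and null at $0$. As each path of $Y$ differs from that of $Y_+$ at countably many times at most, (\ref{dm}) follows.

If $Y$ is right-continuous, then $Y=Y_+$ and $A=A'$. If $Y$ is strong, Step 1 applies between stopping times. Then (F2) applies to $X$, and gives (\ref{order}) for all $t$ without any modification. Finally, (\ref{dm}) determines $Z$, since a continuous local martingale of finite variation is constant, and $Z$ determines $A$. \qed

\begin{rem}{\rm
If $U$ is constant and (G2) holds with $\rho=T$, the proof gives $Z\in\cH^2$. Thus Theorem \ref{DMg} contains \cite[Theorem 5.2]{MY}. Of the assumptions made there, the proof uses one half of the continuity in (H1) and one half of the growth bound in (H2). It uses neither (H3) nor (H4).}
\end{rem}

We now pass to expectations for which no generator is given. A bounded adapted process $Y$ is an {\it $\cE$-submartingale} (resp. {\it $\cE$-supermartingale}) if $\cE_s[Y_t]\ge Y_s$ (resp. $\le$) for all $s\le t$. It is {\it strong} if it is optional and the inequality holds for stopping times.

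\begin{thm}\label{DME}
{\rm(Doob-Meyer Decomposition without Domination)} Let $\cE$ satisfy (E1)--(E4). Every $\cE$-submartingale (resp. $\cE$-supermartingale) $Y$ has a modification of the form
\[
Y=M+A,
\]
where $M$ is a local $\cE$-martingale and $A$ is an adapted increasing (resp. decreasing) process null at $0$. If $Y$ is strong or right-continuous, no modification is needed, and in the latter case $A$ is c\`adl\`ag. If $\cE$ is strictly monotone or convex, the decomposition is unique, and it is given by (\ref{dm}) with the generator of Theorem \ref{rep}(iii).
\end{thm}

{\it Proof.} By Theorem \ref{rep}(i), for $s\le t$ the process $y=M^{Y_t}$ is a subsolution for $\og$ on $[s,t]$, bounded by $\|Y\|_\infty$. If $Y$ is an $\cE$-submartingale, then $y_t=Y_t$ and $y_s\ge Y_s$. Thus $Y$ is a $\og$-submartingale. In the same way, it is a strong one if it is a strong $\cE$-submartingale. Theorem \ref{DMg} gives $Z$ and $A$, and
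\[
M\dfnn Y-A=Y_0-\int\og(t,Z_t)dt+\int Z\,dB
\]
is a local $\cE$-martingale by Theorem \ref{rep}(ii). For supermartingales use $\ug$ instead. In any two decompositions the processes $M$ have the same local martingale part, so uniqueness follows from Lemma \ref{stab}(iv). \qed

By Proposition \ref{ext}, Theorems \ref{rep} and \ref{DME} also hold for families indexed by deterministic times that are continuous from below or from above. They extend to larger domains as well, such as the space $L^2$ used in \cite{CHMP}.

\begin{cor}
Let $1\le q<\infty$. Let $\cE_\tau:L^q(\cF_T)\to L^q(\cF_\tau)$, $\tau\in\cM_{0,T}$, satisfy (E1)--(E3), the zero-one law and strict monotonicity on $L^q$. Assume that $\cE_0[\xi\wedge n]$ and $\cE_0[\xi\vee(-n)]$ converge to $\cE_0[\xi]$ for each $\xi\in L^q$. Let $g$ be the generator of the restriction of $\cE$ to $L^\infty$. Then (\ref{bsde}) holds for all $\xi\in L^q$. Moreover, Theorem \ref{DME} holds for all sub- and supermartingales $Y$ such that $|Y|\le\eta$ for some $\eta\in L^q$.
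\end{cor}

{\it Proof.} Let $0\le\eta\in L^q$. The stopping times $\si$ with $\cE_\si[\eta]\ge n$ on $\{\si<T\}$ are stable under minima; let $\theta_n$ be their essential infimum. Suppose that $P(\theta_n<T)$ does not tend to $0$. As in Lemma \ref{rare}, we find such times $\si_n$ for which $D\dfnn\bigcap_n\{\si_n<T\}$ has positive probability. Then $\cE_{\si_n}[\eta]\ge(\eta+\ind_D)\wedge n$. Applying $\cE_0$ and letting $n\to\infty$ gives $\cE_0[\eta]\ge\cE_0[\eta+\ind_D]$, against strict monotonicity.

So $G_n\dfnn\{\theta_n<T\}\cup\{\eta>n\}$ satisfies $P(G_n)\to0$. For large $n$, the time $\rho\dfnn\inf\{t:P(G_n|\cF_t)\ge1/2\}\wedge T$ is a $2P(G_n)$-horizon. We have $\rho<\theta_n$ on $\{\rho<T\}$, and $\eta\le n$ on $\{\rho=T\}$. Hence $\cE_\rho[\eta]\le n$. Repeat this for $\cE^-$ and take the smaller horizon. Then $\cE_\rho[\xi]$ is bounded whenever $|\xi|\le\eta$. The processes $M^{\cE_\rho[\xi]}$ are consistent as $\rho$ varies, and show that $\cE_t[\xi]$ has a version which is a local $\cE$-martingale. This gives (\ref{bsde}). The proof of Theorem \ref{DME} now applies with $U_t=\cE_t[\eta]-\cE_t[-\eta]$. \qed

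We close by testing the assumptions.

\begin{rem}{\rm
{\it The quadratic rate in Theorem \ref{DMg} is optimal.} Let $g=g(z)$ be deterministic and continuous, with $g(0)=0$. Then every $g$-submartingale has a decomposition (\ref{dm}) if and only if $\limsup_{|z|\to\infty}g(z)/|z|^2<\infty$.

Sufficiency is Theorem \ref{DMg}. For necessity we adapt a construction of \cite{DHB}. Take $|z_n|\ge1$ with $g(z_n)\ge n|z_n|^2$. Given $s<t$, put $s_k=t-2^{-k}(t-s)$ for $k\ge0$, and start from $y_s=-s$. On $[s_k,s_{k+1}]$ run $dy=-g(z_n)dr+z_ndB$ until $y$ reaches $-t$ or $y_{s_k}+2^{-k}$, and use $z=0$ for the rest of this interval. The probability of rising by $2^{-k}$ is at most $\exp(-n2^{1-k})$, and $g(z_n)/|z_n|\ge n$. So for $n=n_k$ large, $y$ reaches $-t$ during the $k$-th step with conditional probability at least $1/2$. Almost surely it does so after finitely many steps, and then stays there. We get a solution with $y_s=-s$, $y_t=-t$ and $|y|\le T+2$. Hence $Y_t=-t$ is a $g$-submartingale. But (\ref{dm}) would force $Z=0$ and $A_t=-t$.}
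\end{rem}

\begin{rem}{\rm
Let $d=1$, and let $\esssup(\xi|\cF_\tau)$ denote the least $\cF_\tau$-measurable majorant of $\xi$.

\smallskip
(a) {\it Sensitivity cannot be dropped.} The family $\cE_\tau[\xi]=\esssup(\xi|\cF_\tau)$ satisfies (E1)--(E3), and all its martingales are decreasing. The process $Y=\sin B$ is an $\cE$-submartingale, because $\cE_s[Y_t]=1$ for $s<t$. It has infinite variation, so it is not of the form $M+A$.

\smallskip
(b) {\it Without continuity, consistency along deterministic times is not enough.} Put $S\xi\dfnn\lim_{t\uparrow T}\esssup(\xi|\cF_t)$, and
\[
\cE_t[\xi]\dfnn\tfrac12E[\xi+S\xi|\cF_t]\quad\text{for }t<T,\qquad\cE_T[\xi]\dfnn\xi.
\]
The map $S$ is monotone and convex, and $S(\xi+\eta)=S\xi+\eta$ if $\eta\in L^\infty(\cF_t)$ with $t<T$. So this family satisfies (E1)--(E4) for deterministic times, and it is strictly monotone and convex. For $\xi=\ind_{\{B_T>0\}}$ we have $S\xi=1$. Thus $Y_t=\cE_t[\xi]$ jumps by $-1/2$ at time $T$ on $\{B_T<0\}$. Neither (\ref{bsde}) nor (\ref{dm}) can hold, whatever the generator.

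\smallskip
(c) {\it Translation invariance cannot be dropped from Theorem \ref{rep}.} The family $\cE_\tau[\xi]=(E[\xi^3|\cF_\tau])^{1/3}$ is strictly monotone, time-consistent, and continuous from above and below. It preserves $\cF_\tau$-measurable variables and obeys the zero-one law. If $\tau$ is the exit time of $B$ from $(-1,1)$, then $(B_{t\wedge\tau})^{1/3}$ is one of its martingales. This process is not a semimartingale (see \cite[Chapter IV, Section 7]{Pr}), so it solves no BSDE.}
\end{rem}

\end{document}
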